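\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{THEOREM}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}

\title[Codimension Two Submanifolds of Quadrics]{The Sharp Bound for Codimension Two Submanifolds of Quadrics not of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth $4$-folds of $Q_6$ which are not of general type are classified: they form eleven families and their maximal degree is $18$. The classification is extended to $n$-folds of $Q_{n+2}$ for all $n\geq 4$. For large $n$, every smooth $n$-fold of $Q_{n+2}$ of degree less than $2n^2(n-1)$ is shown to be a complete intersection.
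\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ellingsrud and Peskine \cite{ep}, a smooth surface of sufficiently large degree in $\PP^4$ is of general type. The same holds in codimension two in every larger projective space \cite{boss}. For a smooth quadric $Q_{n+2}\subset\PP^{n+3}$ the corresponding statement is the following.

\begin{theo}[Arrondo, Sols, de Cataldo, Fania, Ottaviani]
\label{old}
For each $n\geq2$, the smooth $n$-folds of $Q_{n+2}$ which are not of general type have bounded degree.
\end{theo}

The case $n=2$ is in \cite{as}, the cases $n=3$ and $n\geq5$ are in \cite{dc1}, and the remaining case $n=4$ is the main theorem of \cite{fo}, where no value is given for the bound. Boundedness was later extended to more general ambient varieties in \cite{cd}, \cite{bcd}. For $n\geq3$, de Cataldo \cite{dc2} classified the scrolls and the submanifolds of degree at most $10$.

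Our purpose is to replace the boundedness theorem of \cite{fo} with a complete list, and so to find the best possible bound. By a complete intersection of type $(s,t)$ we mean a subvariety cut out on the quadric by two forms of degrees $s\leq t$.

\begin{theo}
\label{main}
Let $X\subset Q_{n+2}$ be a smooth $n$-fold, $n\geq4$. Then $X$ is not of general type if and only if either
\begin{itemize}
\item[a)] $X$ is a complete intersection of type $(s,t)$ with $s+t\leq n+2$, or
\item[b)] $n=4$ and $X$ is a Segre variety $\PP^1\times\PP^3\subset Q_6\subset\PP^7$.
\end{itemize}
The maximal degree of such an $X$ is $\lfloor (n+2)^2/2\rfloor$. In $Q_6$ there are exactly eleven families, and the maximal degree is $18$.
\end{theo}

This is deduced from a stronger result, which also covers a range of manifolds of general type.

\begin{theo}
\label{strong}
Let $X\subset Q_{n+2}$ be a smooth $n$-fold of degree $d$, $n\geq4$. Assume that $X$ is neither a complete intersection nor a Segre variety $\PP^1\times\PP^3\subset Q_6$. Then $\omega_X=\OO_X(k)$ for an integer $k$, and
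\begin{gather}
\label{first}
k\geq n+2,\qquad d\geq 2(n+2)^2+22,\\
\label{secondk}
k+n+2\geq\min\Big\{2n\sqrt{n-1},\ \frac{n(n+1)}{7}\Big\},\\
\label{secondd}
d\geq\min\Big\{2n^2(n-1),\ \frac{(n+1)^4}{80}\Big\}.
\end{gather}
\end{theo}

Thus the Segre varieties are the only smooth $4$-folds of $Q_6$ of degree less than $94$ which are not complete intersections. For $n\geq200$ both minima are given by their first terms.

In projective space, the analogue of Theorem \ref{main} is due to Ballico and Chiantini \cite{bc}. Several of our tools come from that setting: the positivity of Segre classes together with the Schwarzenberger conditions \cite{hs}, \cite{sc}, Ran's multisecant lines \cite{ran}, and the comparison of $X$ with the zero scheme of a minimal section of its Serre bundle \cite{ef}. The degree bounds of \cite{bc} and \cite{hs} are quadratic in $n$. To obtain a cubic one, we apply Ran's argument to that zero scheme and bound its degree from above by means of the highest Segre classes of the normal bundle of $X$.

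Section 2 collects the notation and the known results that we use. In section 3 we deal with the $4$-folds of $Q_6$ which are not subcanonical. Sections 4 and 5 treat the subcanonical case, according to the sign of the discriminant of the Serre bundle, and the two theorems are proved in section 6. The last section transfers the cubic bound to $\PP^{n+2}$.

\section{Notations and Preliminaries}

\subsection{NOTATION}
We work over the complex numbers, and smooth varieties are connected. We write:

\smallskip\noindent
$Q=Q_{n+2}\subset\PP^{n+3}$, a smooth quadric, with $n\geq4$;\\
$X\subset Q$, a smooth $n$-fold of degree $d$;\\
$H$, the hyperplane class, or any of its pull-backs;\\
$e=d/2$, the integer such that $[X]=eH^2$ in $H^4(Q,\ZZ)=\ZZ H^2$;\\
$N$, the normal bundle of $X$ in $Q$;\\
$\pi:Y\to X$, the $\PP^1$-bundle of one-dimensional subspaces of $N^\vee$;\\
$L$, the tautological line bundle on $Y$, with $\pi_*L=N$.

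\smallskip
Since $Q$ is homogeneous, $T_Q$ is globally generated. Hence so are $N$ and $L$.

\begin{theo}[Barth, Larsen \cite{la}]
\label{larsen}
If $W\subset\PP^r$ is smooth of dimension $n$, then $\pi_i(\PP^r,W)=0$ for $i\leq 2n-r+1$. If $r\leq 2n-2$, then $\Pic W=\ZZ H$.
\end{theo}

A morphism $\varphi$ from a smooth projective variety $W$ is called semismall if, for each $i\geq0$, the set of points whose fibre has dimension $i$ is empty or has dimension at most $\dim W-2i$.

\begin{theo}[\cite{ev}, Theorem 2.4; see also \cite{dcm}, \S2.1]
\label{nakano}
If $\varphi:W\to\PP^r$ is semismall, then $H^q(W,\Omega^p_W\otimes\varphi^*\OO(1))=0$ for $p+q>\dim W$.
\end{theo}

\begin{theo}[\cite{ein}, Theorem 4.5]
\label{ein}
Let $W\subsetneq\PP^r$ be a smooth nondegenerate $n$-fold with $n\leq 2r/3$, whose dual variety has dimension $n$. Then $W$ is a hypersurface, a Segre variety $\PP^1\times\PP^{n-1}\subset\PP^{2n-1}$, the Grassmannian $G(1,4)\subset\PP^9$, or the spinor $10$-fold in $\PP^{15}$.
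\end{theo}

\begin{theo}[Bogomolov \cite{bo}; Uhlenbeck, Yau \cite{uy}]
\label{bog}
A slope stable rank two bundle on $Q$ satisfies $(c_1^2-4c_2)\cdot H^n<0$.
\end{theo}

The weak inequality is Bogomolov's. In case of equality a twist of the bundle would have $c_1=c_2=0$. By \cite{uy} it would come from an irreducible unitary representation of $\pi_1(Q)$, which is the trivial group.

\subsection{THE SERRE BUNDLE}
\label{serre}
Assume that $X$ is subcanonical, that is $\omega_X=\OO_X(k)$, and put $a=k+n+2$. Then $\det N=\OO_X(a)$. As $H^1(\OO_Q(-a))=H^2(\OO_Q(-a))=0$, the Serre correspondence (see \cite{ar2}) gives a unique rank two bundle $E$ on $Q$ with an exact sequence
\begin{equation}
\label{koszul}
0\lra\OO_Q\lra E\lra\II_X(a)\lra0.
\end{equation}
We have $E|_X=N$, $c_1(E)=aH$ and $c_2(E)=eH^2$. The bundle $E$ splits if and only if $X$ is a complete intersection. We set
$$P(x)=x^2-ax+e=(x-\alpha)(x-\beta),\qquad \Delta=a^2-4e,$$
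so that $c_2(E(-t))=P(t)H^2$. The Segre classes of $N$ are $\pi_*(L^{j+1})=h_jH^j$, where $h_j=\sum_{i=0}^j\alpha^i\beta^{j-i}$. Since $L$ is globally generated,
\begin{equation}
\label{segre}
d\,h_j=L^{j+1}\cdot H^{n-j}\geq0\qquad(0\leq j\leq n).
\end{equation}
From $h_1=a\geq0$, $h_2=a^2-e\geq0$ and $e>0$ it follows that $a>0$.

\section{4-Folds which are not Subcanonical}

For $n\geq5$, Theorem \ref{larsen} shows that $X$ is subcanonical. This fails for $n=4$. The tensor product of symplectic forms on $\mathbb C^2$ and $\mathbb C^4$ defines a smooth quadric containing the Segre variety $\PP^1\times\PP^3$, whose canonical bundle is $\OO(-2,-4)$. Arrondo \cite{ar1} proved numerical subcanonicity in $Q_6$ under an additional hypothesis; see also \cite{ac}. We need to know that there is no other exception. We take the classical route to Barth type theorems through Le Potier's vanishing theorem, with semismallness in place of ampleness.

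\begin{prop}
\label{pic}
Let $X\subset Q_6$ be a smooth $4$-fold. Then $X$ is subcanonical or $X$ is a Segre variety $\PP^1\times\PP^3$.
\end{prop}

\begin{proof}
Let $V$ be the $8$-dimensional quadratic space which defines $Q$. We regard a point $x\in X$ as an isotropic line of $V$, and denote by $T_x\subset V$ the affine tangent space of $X$ at $x$. From $x\subset T_x\subset x^\perp$ we get $x\subset T_x^\perp\subset x^\perp$. The tangent space of $Q$ at $x$ is $\operatorname{Hom}(x,x^\perp/x)$, so the quadratic form identifies $N_x^\vee$ with $x\otimes(T_x^\perp/x)$. Therefore
$$Y=\{(x,U)\ :\ x\in X,\ x\subset U\subset T_x^\perp,\ \dim U=2\},$$
and the fibre of $L^{-1}$ at $(x,U)$ is $x\otimes U/x=\wedge^2U$. In other words $L=\varphi^*\OO(1)$, where
$$\varphi:Y\lra \PP(\wedge^2V),\qquad (x,U)\longmapsto\wedge^2U.$$
The fibre of $\varphi$ through $(x,U)$ is mapped injectively by $\pi$ into $\PP(U)\cap X$. So it has dimension at most one, and if it has dimension one then $\PP(U)\subset X$.

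Assume first that $\varphi$ is generically finite. The curves contracted by $\varphi$ lie in a proper closed subset of the $5$-fold $Y$, so their images form a set of dimension at most $3$. Thus $\varphi$ is semismall. Serre duality, Le Potier's isomorphism (\cite{laz}, \S7.3.A) and Theorem \ref{nakano} give
$$H^2(X,N^\vee)^\vee=H^2(X,\Omega_X^4\otimes N)=H^2(Y,\Omega_Y^4\otimes L)=0.$$
Consider the exact sequences
\begin{gather*}
0\lra\Omega_{\PP^7}|_X\lra\OO_X(-1)^{\oplus8}\lra\OO_X\lra0,\\
0\lra\OO_X(-2)\lra\Omega_{\PP^7}|_X\lra\Omega_Q|_X\lra0,\\
0\lra N^\vee\lra\Omega_Q|_X\lra\Omega_X\lra0.
\end{gather*}
By Kodaira vanishing the first two give $h^1(\Omega_Q|_X)=1$, and then the third gives $h^{1,1}(X)=1$. By Theorem \ref{larsen}, $X$ is simply connected and $H_2(X,\ZZ)\to H_2(\PP^7,\ZZ)$ is onto. Hence $\Pic X$ is a subgroup of rank one of the free group $H^2(X,\ZZ)$, in which $H$ is indivisible. So $\Pic X=\ZZ H$ and $X$ is subcanonical.

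Assume now that $\varphi$ is not generically finite. Then all its nonempty fibres have dimension one, so $\PP(U)\subset X$ for every $(x,U)\in Y$. It follows that
$$x\in\PP(T_x^\perp)\subset X\qquad\text{for every }x\in X.$$
Under the identification $V=V^\vee$, the union of the planes $\PP(T_x^\perp)$ is the dual variety of $X$. Hence the dual variety is $X$ itself. If $X$ were contained in a hyperplane $\PP(v^\perp)$, all these planes would pass through $v$. Then $X$ would be a smooth cone, that is a $\PP^4$, and $Q_6$ contains no $\PP^4$. So $X$ is nondegenerate, and Theorem \ref{ein} shows that it is a Segre variety $\PP^1\times\PP^3$.
\end{proof}

\begin{rem}
The Segre variety has $h^{1,1}=2$, so it falls in the second case and $N$ has a trivial quotient on some line. Thus $N(-1)$ need not be globally generated, although this is assumed in the proof of Proposition 4.2 of the arXiv version of \cite{fo}. We use neither this property nor Theorem \ref{old}.
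\end{rem}

\section{Submanifolds with Nonnegative Discriminant}

If $\Delta\geq0$ the Serre bundle is not stable. We shall bound from both sides the degree of the zero scheme of a destabilizing section. The lower bound is an adaptation to quadrics of the argument of Ran \cite{ran}.

\begin{prop}
\label{secant}
Let $F$ be a rank two bundle on $Q_{n+2}$ with $c_1(F)=-rH$, $r\geq0$. Let $\tau$ be a section of $F$ whose zero scheme $Z$ is nonempty of codimension two, and write $[Z]=zH^2$. Then $z\geq n-1$.
\end{prop}

\begin{proof}
Since $Q$ is homogeneous, it contains a line $\lambda$ disjoint from $Z$. Fix a point $p\in\lambda$ and a hyperplane $\Pi$ not through $p$. Let $B_0$ be an irreducible component of $Q\cap\lambda^\perp\cap\Pi$. As $\lambda^\perp$ is a $\PP^{n+1}$, we have $\dim B_0\geq n-1$. For each $b\in B_0$ the linear span of $\lambda$ and $b$ lies in $Q$.

Given an integral projective variety $B$ and a finite morphism $f:B\to B_0$, put
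$$R_B=\{(b,x)\in B\times Q\ :\ x\text{ is on the line joining }p\text{ and }f(b)\}.$$
This is a $\PP^1$-bundle over $B$. Let $g:R_B\to Q$ be the second projection. Then $\Sigma_B=g^{-1}(p)$ is a section of $R_B\to B$, and $g$ has finite fibres outside $\Sigma_B$. In particular $H^{\dim B+1}>0$ on $R_B$.

We claim that for $0\leq j\leq n-1$ there are such a $B$, with $\dim B\geq n-1-j$, and a factorization
\begin{equation}
\label{factor}
g^*\tau=u\,\tau',\qquad u\in H^0(R_B,g^*\OO(j)),\quad \tau'\in H^0(R_B,g^*F(-j)).
\end{equation}
Note that neither $u$ nor $\tau'$ can have a zero on $\Sigma_B$, because $\tau(p)\neq0$.

For $j=0$ take $B=B_0$ and $u=1$. Suppose that the claim holds for some $j\leq n-2$. Then $\dim B\geq1$ and
$$c_2(g^*F(-j))\cdot H^{\dim B-1}=(z+rj+j^2)H^{\dim B+1}>0.$$
So $\tau'$ has zeros. Let $B'\subset R_B$ be an irreducible component of its zero locus, with the reduced structure. Since $F$ has rank two, $\dim B'\geq\dim B-1$. Since $B'$ misses $\Sigma_B$, it contains no fibre and is finite over $B$.

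The diagonal of $B'$ is a section $\Gamma$ of $R_{B'}=B'\times_BR_B$. It is a Cartier divisor disjoint from $\Sigma_{B'}$, and the pull-back of $\tau'$ vanishes on it. The line bundles $\OO(\Gamma)$ and $g^*\OO(1)$ on $R_{B'}$ have degree one on the fibres and are trivial on $\Sigma_{B'}$, so they are isomorphic. Dividing $\tau'$ by the equation of $\Gamma$ and multiplying $u$ by it, we get \eqref{factor} for $j+1$. This proves the claim.

Take $j=n-1$ and any fibre of $R_B$. Its image is a line $\ell\subset\lambda^\perp$ through $p$ such that $\ell\cap Z$ has length at least $n-1$. In particular $\ell\neq\lambda$, and the two lines span a plane $\Theta\subset Q$. The scheme $\Theta\cap Z$ is finite because it does not meet $\lambda$. Hence its length is $c_2(F|_\Theta)=z$. As it contains $\ell\cap Z$, we get $z\geq n-1$.
\end{proof}

\begin{theo}
\label{unstable}
Let $X$ be subcanonical and not a complete intersection. If $\Delta\geq0$, then
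$$e\geq n^2(n-1)\qquad\text{and}\qquad a\geq2n\sqrt{n-1}.$$
\end{theo}

\begin{proof}
The roots of $P$ are real and positive, say $0<\alpha\leq\beta$. Let $t$ be the largest integer such that $E(-t)$ has a nonzero section $\tau$. By Theorem \ref{bog} the bundle $E$ is not stable, so $t\geq a/2$. By \eqref{koszul} we have $t<a$.

By the maximality of $t$, the zero scheme $Z$ of $\tau$ contains no divisor. If $Z$ were empty, $E$ would be an extension of line bundles and would split. Hence $Z$ has codimension two and class $zH^2$, with
$$z=P(t)=(t-\alpha)(t-\beta)>0.$$
Since $t\geq a/2\geq\alpha$, this forces $t>\beta$. Proposition \ref{secant}, applied to $E(-t)$, gives $z\geq n-1$.

We have $z=e-t(a-t)<e$, so $X$ is not contained in $Z$. Thus $\tau$ restricts to a nonzero element of $H^0(X,N(-t))=H^0(Y,L-tH)$. Since $L$ is nef, \eqref{segre} yields
$$0\leq (L-tH)\cdot L^n=d\,(h_n-t\,h_{n-1}).$$
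Now $h_n-\beta h_{n-1}=\alpha^n$ and $h_n-\alpha h_{n-1}=\beta^n$. Therefore
$$0<t-\beta\leq\frac{\alpha^n}{h_{n-1}},\qquad 0<t-\alpha\leq\frac{\beta^n}{h_{n-1}}.$$
The inequality of the arithmetic and geometric means gives $h_{n-1}\geq n\,e^{(n-1)/2}$. Multiplying the two estimates, we find
$$n-1\leq z\leq\frac{e^n}{h_{n-1}^2}\leq\frac{e}{n^2}.$$
This is the first assertion, and the second follows from $a^2\geq4e$.
\end{proof}

\section{Submanifolds with Negative Discriminant}

In this section $X$ is subcanonical and $D:=-\Delta>0$. We compare an upper bound for $D$, coming from the Segre classes, with lower bounds coming from the Riemann-Roch theorem. In projective space this is the method of Holme and Schneider \cite{hs}.

\begin{lemma}
\label{angle}
We have $\sqrt D\leq a\tan\frac{\pi}{n+1}$ and $\sqrt D\leq2\sqrt e\,\sin\frac{\pi}{n+1}$.
\end{lemma}

\begin{proof}
Write the roots of $P$ as $\sqrt e\,(\cos\theta\pm i\sin\theta)$ with $0<\theta<\pi$. Then $h_j=e^{j/2}\sin((j+1)\theta)/\sin\theta$, and \eqref{segre} gives $\sin j\theta\geq0$ for $1\leq j\leq n+1$. The least $j$ with $j\theta>\pi$ satisfies $j\theta<2\pi$, so it must exceed $n+1$. Thus $\theta\leq\pi/(n+1)$. Finally $\sqrt D=2\sqrt e\sin\theta=a\tan\theta$.
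\end{proof}

Let $F$ be the twist of $E$ with $c_1(F)=0$ or $-H$, and write $c_2(F)=\gamma H^2$. Then $\gamma$ is a positive integer, with $D=4\gamma$ if $a$ is even and $D=4\gamma-1$ if $a$ is odd. For $4\leq2m\leq n+2$ let $Q_{2m}\subset Q$ be a smooth linear section, and put $\chi_m=\chi(Q_{2m},F(-m))$.

\begin{lemma}
\label{chi}
$$|\chi_m|=\begin{cases}
\displaystyle\frac{4}{(2m)!}\prod_{j=0}^{m-1}(\gamma+j^2)&\text{if $a$ is even},\\[4mm]
\displaystyle\frac{2\,|2\gamma-m|}{(2m)!}\prod_{j=0}^{m-2}(\gamma+j^2+j)&\text{if $a$ is odd}.
\end{cases}$$
\end{lemma}

\begin{proof}
The Hilbert polynomial of $Q_{2m}$ can be written
$$G(u):=\chi(\OO_{Q_{2m}}(u-m))=\frac{2}{(2m)!}\prod_{j=0}^{m-1}(u^2-j^2).$$
By Riemann-Roch $\chi_m=G(u_1)+G(u_2)$, where $u_1H$ and $u_2H$ are the Chern roots of $F$. If $a$ is even then $u_i^2=-\gamma$, and the formula follows. If $a$ is odd then $u_i^2+u_i=-\gamma$ and $u_1+u_2=-1$. In this case use the identity
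$$\prod_{j=0}^{m-1}(u^2-j^2)=(u^2+u-mu)\prod_{j=0}^{m-2}(u^2+u-j^2-j).\eqno\qed$$
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{prop}
\label{lower}
\begin{itemize}
\item[a)] If $a$ is even, then $D=44$ or $D\geq56$.
\item[b)] If $a$ is odd, then $D\geq71$.
\item[c)] In both cases $D>(n+1)^2/4$.
\end{itemize}
\end{prop}

\begin{proof}
a) Since $\chi_3$ is an integer, $180$ divides $\gamma(\gamma+1)(\gamma+4)$. For $1\leq\gamma\leq13$, divisibility by $9$ leaves $\gamma=2,5,8,9,11$. Divisibility by $5$ excludes $2$ and $8$, and divisibility by $4$ excludes $5$ and $9$.

b) Here $360$ divides $\gamma(\gamma+2)(2\gamma-3)$. So $\gamma$ is even. For $\gamma<18$, divisibility by $9$ leaves $\gamma=6,12,16$, and divisibility by $5$ excludes all three.

c) We first show that
\begin{equation}
\label{small}
D\leq m^2\quad\Longrightarrow\quad\chi_m=0.
\end{equation}
Let $D\leq m^2$. If $a$ is even, $\gamma\leq m^2/4$. If $a$ is odd, $|2\gamma-m|\leq m^2/2$ and
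$$\gamma+j^2+j=\frac D4+\Big(j+\frac12\Big)^2\leq\frac{m^2}{4}+(j+1)^2.$$
In both cases Lemma \ref{chi} gives
$$|\chi_m|\leq\frac{4}{(2m)!}\prod_{j=0}^{m-1}\Big(\frac{m^2}{4}+j^2\Big)
\leq\frac{4\,m^{2m}}{(2m)!}\exp\Big(m\int_0^1\log\big(\tfrac14+x^2\big)\,dx\Big).$$
The integral equals $\log\frac54+\arctan2-2$. It is less than $\log4-2$, because $\log\frac54+\arctan2<1.34<\log4$. On the other hand Stirling's inequality reads
$$(2m)!>\sqrt{4\pi m}\;m^{2m}\exp\big(m(\log4-2)\big).$$
Hence $|\chi_m|<2/\sqrt{\pi m}<1$, and \eqref{small} is proved.

Now take $m=\lfloor n/2\rfloor+1$, so that $m\geq3$ and $m\geq(n+1)/2$. Suppose that $D\leq m^2$. Then $\chi_m=0$, and Lemma \ref{chi} shows that $a$ is odd and $m=2\gamma$. Thus $m\geq4$ and $D=2m-1\leq(m-1)^2$. By \eqref{small} also $\chi_{m-1}=0$, that is $m-1=2\gamma$, which is absurd. So $D>m^2\geq(n+1)^2/4$.
\end{proof}

\begin{theo}
\label{stable}
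Let $X$ be subcanonical with $\Delta<0$. Then
\begin{itemize}
\item[a)] $a\geq2n+4$ and $e\geq(n+2)^2+11$;
\item[b)] $a>n(n+1)/7$ and $e>(n+1)^4/160$.
\end{itemize}
\end{theo}

\begin{proof}
a) Put $C_n=(n+1)^2\tan^2\frac{\pi}{n+1}$. This sequence is decreasing, and
$$C_4=25(5-2\sqrt5)<13.2,\qquad C_7=64(3-2\sqrt2)<11.$$
By Lemma \ref{angle} we have $D\leq\big(\frac{a}{n+1}\big)^2C_n$.

Suppose that $a\leq2n+3$. Then $D\leq(11/5)^2C_4<64$, so $a$ is even by Proposition \ref{lower}. Hence $a\leq2n+2$ and $D\leq4C_n<53$. The same proposition gives $D=44$, and $4C_7<44$ gives $n\leq6$. If $a\leq2n$, we would have $D\leq(12/7)^2C_4<39$. So we are left with
$$n\in\{4,5,6\},\qquad a=2n+2,\qquad e=(n+1)^2+11.$$

Let $N'$ be the normal bundle of $X$ in $\PP^{n+3}$. The bundle $N'(-1)$ is globally generated, being a quotient of $T_{\PP^{n+3}}(-1)|_X$. From the sequence
$$0\lra N\lra N'\lra\OO_X(2)\lra0$$
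we see that its total Chern class is $(1+H)\big(1+2nH+(n^2+11)H^2\big)$. Its top Segre number, which must be nonnegative, is therefore $d\,(q_0+\dots+q_n)$, where
$$q_0=1,\qquad q_1=2n,\qquad q_j=2n\,q_{j-1}-(n^2+11)\,q_{j-2}.$$
The values are
$$\begin{array}{c|l|r}
n&q_0,\dots,q_n&\text{sum}\\ \hline
4&1,\ 8,\ 37,\ 80,\ -359&-233\\
5&1,\ 10,\ 64,\ 280,\ 496,\ -5120&-4269\\
6&1,\ 12,\ 97,\ 600,\ 2641,\ 3492,\ -82223&-75380
\end{array}$$
and we reach a contradiction in each case. Thus $a\geq2n+4$. Since $D\geq44$, we also get $e=(a^2+D)/4\geq(n+2)^2+11$.

b) Put $x=\pi/(n+1)$. Then $x/2\leq\pi/10<1/\pi$, so
$$\cot x\geq\frac{\cos x}{x}\geq\frac1x-\frac x2>\frac n\pi.$$
Lemma \ref{angle} and part c) of Proposition \ref{lower} give
$$a\geq\sqrt D\cot x>\frac{n(n+1)}{2\pi},\qquad e\geq\frac{D}{4x^2}>\frac{(n+1)^4}{16\pi^2}.$$
It remains to note that $2\pi<7$ and $16\pi^2<160$.
\end{proof}

\section{Classification}

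\begin{proof}[Proof of Theorem \ref{strong}]
The manifold $X$ is subcanonical, by Theorem \ref{larsen} if $n\geq5$ and by Proposition \ref{pic} if $n=4$. Recall that $a=k+n+2$ and $d=2e$. If $\Delta<0$, all the inequalities are contained in Theorem \ref{stable}. If $\Delta\geq0$, Theorem \ref{unstable} gives \eqref{secondk} and \eqref{secondd}. It also gives \eqref{first}, because for $n\geq4$ we have $2n\sqrt{n-1}\geq3n\geq2n+4$ and $n^2(n-1)\geq3n^2\geq(n+2)^2+11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is neither a complete intersection nor a Segre variety $\PP^1\times\PP^3$, then $\omega_X$ is very ample by \eqref{first}. The Segre variety is rational. A complete intersection of type $(s,t)$ has $\omega_X=\OO_X(s+t-n-2)$, so it is of general type exactly when $s+t>n+2$. This proves the equivalence.

The Segre variety has degree $4$, and a complete intersection has degree $2st$. For $s+t\leq n+2$ the maximum of $2st$ is $\lfloor(n+2)^2/2\rfloor$. It is attained when $s+t=n+2$ and $t-s\leq1$.

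For $n=4$ the complete intersections in the list are
$$\begin{array}{c|ccccccccc}
s&1&1&1&1&1&2&2&2&3\\
t&1&2&3&4&5&2&3&4&3\\ \hline
d&2&4&6&8&10&8&12&16&18
\end{array}$$
Each type is an irreducible family. Different types have different pairs $(d,k)$, hence different Hilbert polynomials. The Segre varieties, which have $b_2=2$, do not deform to complete intersections. They form two disjoint irreducible families (\cite{dc2}, Type C), one for each ruling of $Q_6$. This makes eleven families in all.
\end{proof}

\begin{rem}
The assumption $n\geq4$ is needed: the list in \cite{dc2} contains several uniruled $3$-folds of $Q_5$ which are not complete intersections. We do not determine the best bound in Theorem \ref{old} for $n=2,3$.
\end{rem}

\section{Codimension Two Submanifolds of $\PP^{n+2}$}

A quadric is a double cover of projective space, so Theorem \ref{strong} has a consequence for Hartshorne's conjecture on complete intersections. For large $n$ it improves the quadratic bounds of \cite{bc} and \cite{hs}.

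\begin{cor}
\label{proj}
Let $W\subset\PP^{n+2}$ be a smooth $n$-fold, $n\geq4$, which is not a complete intersection. Then
$$\deg W\geq\min\Big\{n^2(n-1),\ \frac{(n+1)^4}{160}\Big\}.$$
\end{cor}

\begin{proof}
By Theorem \ref{larsen} and the Serre correspondence, $W$ is the zero scheme of a section of a rank two bundle $F$ which does not split. Let $\rho:Q\to\PP^{n+2}$ be the double cover branched along a smooth quadric transverse to $W$. Then $X=\rho^{-1}(W)$ is smooth, connected and subcanonical, of degree $2\deg W$, and its Serre bundle is $\rho^*F$.

If $\rho^*F$ were split, $\rho_*\rho^*F=F\oplus F(-1)$ would have no intermediate cohomology, and $F$ would split by Horrocks' criterion. So $X$ is not a complete intersection. Being subcanonical, it is not a Segre variety $\PP^1\times\PP^3$. Now apply \eqref{secondd}.
\end{proof}

\begin{rem}
We do not know whether any $X$ satisfies the hypotheses of Theorem \ref{strong}. By the proof of Corollary \ref{proj}, a negative answer would imply that every smooth $n$-fold of $\PP^{n+2}$, $n\geq4$, is a complete intersection.
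\end{rem}

\end{document}
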